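# Spectral Ricci bounds and RCD limits: the sharp exponent is (N−1)/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketterer proved that weighted manifolds subconverge to a CD(K,N) space if the part of their Ricci curvature below K tends to zero in $L^p$, $p>N/2$. We prove subconvergence to an RCD(K,N) space when this part is merely *bounded* in $L^p$ for some $p>\max\{1,(N-1)/2\}$, provided the bound K holds asymptotically in the spectral sense. No noncollapsing, doubling, Sobolev or Kato bound is assumed. The same conclusion holds when a scale-invariant Morrey norm with exponent in this range tends to zero. For every integer $N\ge3$, both results fail at $p=(N-1)/2$.

## 1. Introduction

A *weighted manifold* $(M^n,g,m)$ is a connected Riemannian manifold without boundary, with a smooth measure $m=e^{-\xi}\mathrm{vol}_g$. It is complete unless stated otherwise. We write $\Delta\le 0$ for its weighted Laplacian, $P_t=e^{t\Delta}$, and
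$$\mathrm{Ric}_N=\mathrm{Ric}+\nabla^2\xi-\frac{d\xi^2}{N-n}.$$
A lower bound on $\mathrm{Ric}_N$ includes the requirement $N\ge n$, with $d\xi=0$ if $N=n$. The mean of $f$ over $B$ is $\langle f\rangle_B$.

Fix $K\in\mathbb R$ and $N\in[2,\infty)$. Pointed sequences $(M_i,g_i,m_i,o_i)$ are normalized by $m_i(B_1(o_i))=1$. We abbreviate "pointed measured Gromov–Hausdorff" by pmGH. A point counts as an RCD(K,N) space.

### Known results

Suppose $\mathrm{Ric}_N\ge\kappa_i$ on $M_i$. Ketterer [K, Theorem 1.2] proved that if
$$\int_{B_R(o_i)}(K-\kappa_i)_+^p\,dm_i\to0\quad\text{for every }R,\tag{1}$$
with $p>N/2$, then a subsequence converges to a CD(K,N) space. (He also allows $(N,p)=(2,1)$, an endpoint we do not treat.) He obtained RCD(K,N) under a noncollapsing assumption and asked whether it holds in general. By examples of Aubry [A], (1) alone is insufficient when $p=N/2>1$.

The strongest later results I know use the Kato constant $\sup_x\int_0^1P_t(\mathrm{Ric}_-)(x)\,dt$. Carron, Mondello and Tewodrose [CMT1] showed that limits of closed $n$-manifolds are RCD(0,n) when this constant tends to zero, with collapsing allowed. In [CMT2] they showed that a complete manifold with Kato constant below $1/(n-2)$ is bi-Lipschitz to an RCD space, through a *time change* $(g,m)\mapsto(e^{2h}g,e^{2h}m)$. Braun, Rigoni, Rose and Tewodrose [BRRT] extended the time change to tamed spaces and deduced doubling, Poincaré inequalities and precompactness. In these constructions the Kato bound makes $h$ uniformly bounded.

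Weaker, *spectral* bounds concern the quantity
$$\lambda_1(-\gamma\Delta+\kappa;\Omega)=\inf_{0\ne\phi\in C_c^\infty(\Omega)}\frac{\int(\gamma|\nabla\phi|^2+\kappa\phi^2)\,dm}{\int\phi^2\,dm}.$$
They yield volume and diameter estimates [AX]. They also yield a time change with a lower Ricci bound [CMR, C], but $h$ is no longer uniformly bounded, so the original distance is not controlled.

### New results

In Theorems A and B we assume
$$p>\max\Big\{1,\frac{N-1}2\Big\}.$$

**Theorem A.** *Suppose $\mathrm{Ric}_N\ge\kappa_i-W_i$ on $M_i$, where $\kappa_i$ and $W_i\ge0$ are continuous. Assume that for every $R>0$:*

- **(S)** $\liminf_i\lambda_1(-\gamma\Delta+\kappa_i;B_R(o_i))\ge K$ *for every* $\gamma>0$;
- **(B)** $\sup_i\int_{B_R(o_i)}(K-\kappa_i)_+^p\,dm_i<\infty$;
- **(Ka)** $\sup_{x\in M_i}\int_0^1P_t(W_i1_{B_R(o_i)})(x)\,dt\to0$.

*Then a subsequence converges in the pmGH sense to an RCD(K,N) space.*

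The main case is $W_i=0$. The term $W_i$ makes the theorem contain the Kato stability result as well (take $\kappa_i\equiv K$). Condition (S) is equivalent to
$$\int(K-\kappa_i)\phi^2\,dm_i\le o(1)\int(|\nabla\phi|^2+\phi^2)\,dm_i,\qquad\phi\in C_c^\infty(B_R(o_i)),\tag{2}$$
with $o(1)$ independent of $\phi$. No positive part is taken in (2), so curvature above $K$ may compensate for curvature below $K$.

**Theorem B.** *Suppose $\mathrm{Ric}_N\ge K-V_i$ on $M_i$, with $V_i\ge0$ continuous, and that for every $R$*
$$\sup\big\{r^2\langle V_i^p\rangle_{B_r(y)}^{1/p}:\ y\in B_R(o_i),\ 0<r\le1\big\}\to0.\tag{3}$$
*Then (S) and (B) hold for $\kappa_i=K-V_i$. Hence a subsequence converges in the pmGH sense to an RCD(K,N) space.*

**Corollary.** *Suppose $\mathrm{Ric}_N\ge\kappa_i$ and (1) holds. Then a subsequence converges in the pmGH sense to an RCD(K,N) space in each of these cases:*

1. *$p>N/2$;*
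2. *$p=N/2>1$, and for every $R$ there is $c_R>0$ with $m_i(B_r(y))\ge c_Rr^N$ for $y\in B_R(o_i)$ and $r\le1$.*

Case 1 is Ketterer's theorem with the conclusion he asked for. That case is within reach of the Kato methods above, and I do not claim it as the main novelty. Case 2 already allows sequences whose Kato constants tend to infinity (Section 5).

**Theorem C (sharpness).** *Let $n\ge3$, $p=(n-1)/2$ and $K=0$. There are metrics $g_i$ on $\mathbb R^n$, uniformly bi-Lipschitz to the Euclidean metric, with $\mathrm{Ric}\ge\kappa_i=-V_i$, that satisfy (S), (1) and (3). Their pmGH limit is not CD(K′,N′) for any $K',N'$.*

For Theorem A we use a time change, following [CMT2], but define it by a nonlinear equation. The conformal factor may be huge. We show that it is close to 1 outside a set of vanishing one-dimensional Hausdorff content. Such a set cannot create shortcuts, and this is where $(N-1)/2$ enters.

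## 2. Tools

We use four standard facts. In (F1)–(F3), $\mathrm{Ric}_{N'}\ge-A$ with $N'\le N+1$, and constants depend only on $N$ and $A$.

**(F1)** For $r\le s$, $m(B_s(x))\le e^{Cs}(s/r)^{N'}m(B_r(x))$. We also use the Laplacian comparison and Myers theorems, which need the curvature bound only along the minimizing geodesics involved. See [Q].

**(F2)** For $t\le1$, the heat kernel is at most $C\,m(B_{\sqrt t}(x))^{-1}e^{-d(x,y)^2/(5t)}$ [JLZ].

**(F3)** $\int_{B_2(x)}|\phi-\langle\phi\rangle_{B_2(x)}|\,dm\le C\int_{B_4(x)}|\nabla\phi|\,dm$ [R].

**(F4)** Suppose $\mathrm{Ric}_{N_i}\ge K_i$ everywhere on $M_i$, $(K_i,N_i)\to(K,N)$, and $m_i(B_1(o_i))$ stays between two positive constants. Then a subsequence converges in the pmGH sense to an RCD(K,N) space [GMS, EKS, CM, L].

The first lemma is the known transformation rule [HS, CMT2].

**Lemma 1.** *Let $N'\ge2$, $\lambda\ge2N'$ and $N''=N'+2N'^2/\lambda$. Wherever $\mathrm{Ric}_{N'}\ge\kappa$, the time change $(e^{2h}g,e^{2h}m)$ satisfies*
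$$\mathrm{Ric}_{N''}\ge e^{-2h}\big(\kappa-\Delta h-\lambda|\nabla h|^2\big).$$
*If $e^h=u^{1/\lambda}$, the right side is $u^{-2/\lambda}\big(\kappa-\frac{\Delta u}{\lambda u}\big)$.*

*Proof.* The new weight is $\xi+(n-2)h$. Put $\sigma=d\xi-(N'-n)dh$. By the conformal change formulas, the new tensor is
$$\mathrm{Ric}_{N'}-(\Delta h)g-(N'-2)dh^2+\frac{\sigma^2}{N'-n}-\frac{(\sigma+(N'-2)dh)^2}{N''-n},$$
where $\sigma^2/(N'-n)$ is read as $0$ if $N'=n$. By Cauchy–Schwarz, the last fraction is at most $\frac{\sigma^2}{N'-n}+\frac{(N'-2)^2}{N''-N'}dh^2$. Finally, $N'-2+\frac{(N'-2)^2}{N''-N'}\le\lambda$. ∎

A time change preserves $\int|\nabla\phi|^2dm$ and replaces $\Delta$ by $e^{-2h}\Delta$.

**Lemma 2.** *Let $Z$ be a compact subset of a possibly incomplete weighted manifold. Let $\rho=d(\cdot,Z)$ and $\ell\ge1$. Suppose $\{\rho\le\ell\}$ is compact and $\mathrm{Ric}_{N+1}\ge-A$ there. Then there is a smooth $\zeta$ with values in $[0,1]$, equal to $1$ near $Z$ and supported in $\{\rho<\ell\}$, such that $|\nabla\zeta|\le C/\ell$ and $\Delta\zeta\ge-C/\ell$, with $C=C(N,A)$.*

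*Proof.* Laplacian comparison gives $\Delta\rho\le C$ distributionally on $\{\ell/4<\rho<\ell\}$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1/3]$ and $\chi=0$ on $[2/3,\infty)$. Then $\zeta_0=\chi(\rho/\ell)$ satisfies the required bounds weakly.

To smooth it, embed a neighbourhood of $\{\rho\le\ell\}$ in a closed weighted manifold and run the heat flow there. For a sufficiently short time, this preserves the lower Laplacian bound, at most doubles the Lipschitz constant, and changes $\zeta_0$ by less than $1/4$. Now compose with a fixed smooth nondecreasing function that is $0$ below $1/4$ and $1$ above $3/4$. ∎

The next lemma is a local form of the construction in [CMT2].

**Lemma 3.** *Suppose $\mathrm{Ric}_{N_i}\ge\kappa_i-W_i$ on $B_{R_i}(o_i)$, where $R_i\to\infty$, $2\le N_i\to N$, and the continuous functions $W_i\ge0$ satisfy (Ka). Then there are $\delta_i\to0$, $R_i'\to\infty$, $N_i'\to N$ and smooth functions $0\le h_i\le\delta_i$ such that the time change by $h_i$ satisfies $\mathrm{Ric}_{N_i'}\ge e^{-2h_i}\kappa_i-\delta_i$ on $B_{R_i'}(o_i)$.*

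*Proof.* By a diagonal argument, choose $R_i'\to\infty$ with $R_i'\le R_i$, positive numbers $\delta_i\to0$, and smooth compactly supported $\tilde W_i\ge W_i1_{B_{R_i'}(o_i)}$ with $\sup\int_0^1P_t\tilde W_i\,dt\le\delta_i/8$.

The function $\psi=\int_0^\infty e^{-t}P_t\tilde W_i\,dt$ is smooth, solves $-\Delta\psi+\psi=\tilde W_i$, and satisfies $0\le\psi\le\delta_i/4$. Put $\lambda=1/\delta_i$ and $u=1+2\lambda\psi\in[1,2]$. Then
$$-\frac{\Delta u}{\lambda u}=\frac{2(\tilde W_i-\psi)}u\ge\tilde W_i-\delta_i.$$
Apply Lemma 1. ∎

## 3. Proof of Theorem A

We usually omit the index $i$. Constants are independent of $i$. Statements hold for large $i$, with a threshold that may depend on the fixed parameters $L$ and $q$ below.

### Step 0. Reduction

If the $W_i$ are not all zero, apply Lemma 3. This does not change pmGH limits. Put $V=e^{-2h_i}(K-\kappa_i)$, with $h_i=0$ when the $W_i$ vanish. The signed measure $V\,dm$ is the original $(K-\kappa_i)\,dm_i$, and new balls lie in the old ones. So (2) and (B) hold with $V$ in place of $K-\kappa_i$. The normalization becomes
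$$m(B_1(o))\le2,\qquad m(B_2(o))\ge1.$$

Increasing $V$ by an amount that is small both uniformly and in $L^p$, we may assume it is smooth. Similarly choose a smooth $Q\ge V_+$ with $\sup_i\int_{B_L(o)}Q^p\,dm<\infty$ for every $L$. There is then a nonincreasing function $\omega:[0,\infty)\to(0,1]$, independent of $i$, such that
$$\int Q^p\,\omega(d(o,\cdot))\,dm\le1.\tag{4}$$

Letting $R=R_i\to\infty$ slowly enough, we find $K_i\to K$, $N_i\to N$ and $\varepsilon=\varepsilon_i>0$ such that $\mathrm{Ric}_{N_i}\ge K_i-V$ on $B_{5R}(o)$ and
$$\int V\phi^2dm\le\varepsilon^2\int(|\nabla\phi|^2+\phi^2)\,dm\quad\big(\phi\in\mathrm{Lip}_c(B_{5R}(o))\big),\qquad\frac{R\varepsilon}{\omega(3R)}\to0.\tag{5}$$
Set $\lambda=R^{1/2}$ and $\beta=\lambda^{1/2}$.

### Step 1. The time change

Choose a smooth connected domain with $B_{4R}(o)\subset\Omega\Subset B_{5R}(o)$. Its boundary may be empty. Choose a smooth $\theta:\mathbb R\to[0,1]$ with $\theta(0)=0$ and $\theta=1$ on $[\varepsilon,\infty)$. Write
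$$u=1+w,\qquad V_w=\theta(w)V+(1-\theta(w))Q,$$
so that $V\le V_w\le Q$. Consider
$$-\Delta w+\beta u^{2/\lambda}w=\lambda V_w\,u\ \text{ in }\Omega,\qquad w|_{\partial\Omega}=0.\tag{6}$$

The function $0$ is a subsolution because $Q\ge0$. By (5), the positive first Dirichlet eigenfunction $z$ of $-\Delta+1-\lambda V$ on $B_{5R}(o)$ satisfies $-\Delta z+z\ge\lambda Vz$. Scale it so that $z\ge2$ on $\overline\Omega$. Since $\beta\ge2$, the function $z-1$ is a supersolution. The method of sub- and supersolutions gives a smooth solution $w\ge0$.

By Lemma 1 and (6), the time change $(g',m')=(u^{2/\lambda}g,u^{2/\lambda}m)$ satisfies
$$\mathrm{Ric}_{N+o(1)}\ge\kappa':=K_iu^{-2/\lambda}-\beta/\lambda\ge\min\{K,0\}-o(1)\quad\text{on }\Omega.\tag{7}$$

We now make it complete. Apply Lemma 2 in $(\Omega,g',m')$, with $\ell=R/2$ and $Z$ the closed $g$-ball of radius $3R$ about $o$. The compactness hypothesis holds because $g'\ge g$. Let $U$ be the component of $\{\zeta>0\}$ containing $Z$, and put
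$$\bar M=(U,\bar g,\bar m)=(U,\zeta^{-2}g',\zeta^{-2}m').$$
The function $-\log\zeta$ is proper on $U$ and has bounded $\bar g$-gradient, so $\bar M$ is complete. By Lemma 1 there are $\bar N_i\to N$ such that, on all of $\bar M$,
$$\mathrm{Ric}_{\bar N_i}\ge\zeta^2\kappa'+\zeta\Delta'\zeta-(1+\lambda)|\nabla'\zeta|^2\ge\min\{K,0\}-o(1).\tag{8}$$

From now on bars refer to $\bar M$; in particular $\bar B_r$ is an open $\bar g$-ball. Facts (F1)–(F3) hold on $\bar M$ with uniform constants. We have $\bar g\ge g$ and $\bar m\ge m$, so $\bar B_r(y)\subset B_r(y)$. On $B_{3R}(o)$ we have $(\bar g,\bar m)=(g',m')$.

### Step 2. Choice of a base point

We do not yet know that $\bar g$-balls carry a definite amount of mass, so we choose the base point by averaging.

Let $v(y)=\bar m(\bar B_1(y))$. By (F1) there is a constant $\alpha$ such that
$$\int e^{-\alpha\bar d(y,\cdot)}d\bar m\le Cv(y),\qquad v(y)\le Ce^{\alpha\bar d(x,y)}v(x).$$
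Hence $\int v(x)^{-1}e^{-2\alpha\bar d(x,y)}d\bar m(x)\le C$ for every $y$. By (4), Fubini's theorem and $\bar m(B_2(o))\ge1$, there is $x=x_i\in B_2(o)$ with
$$\int_{B_{3R}(o)}Q^p\,\omega(d(o,\cdot))\,e^{-2\alpha\bar d(x,\cdot)}\,dm\le Cv(x).\tag{9}$$
Write $v=v(x)$, $\rho=\bar d(x,\cdot)$ and $\bar B_L=\bar B_L(x)$.

### Step 3. Integral bounds for u

We claim that for every fixed $L$ and integer $q\ge1$,
$$\int_{\bar B_L}\big(u^q+|\bar\nabla u|^2\big)\,d\bar m\le C_{L,q}\,v.\tag{10}$$
The proof combines an Agmon weight for $\bar g$ with a Keller–Osserman cutoff for $g$.

Let $\eta$ be a Lipschitz cutoff, equal to $1$ on $B_{2R}(o)$ and $0$ outside $B_{3R}(o)$, with $|\nabla\eta|\le1/R$. Put
$$k=1+q\lambda,\qquad\phi=\eta^ke^{-\alpha\rho},\qquad\psi=w^q\phi,\qquad J=\int w^{2q}|\nabla\phi|^2dm.$$
Since $k/R\to0$ and $|\nabla\rho|\le u^{1/\lambda}$ on $B_{3R}(o)$,
$$|\nabla\phi|^2\le\eta^{2k-2}e^{-2\alpha\rho}+2\alpha^2u^{2/\lambda}\phi^2.$$
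We also have
$$\eta^{2k-2}w^{2q}\le\eta^{2k}u^{2/\lambda}w^{2q}+1.$$
This is clear if $\eta u^{1/\lambda}\ge1$. Otherwise $\eta^{2k-2}\le u^{-2q}$. Therefore
$$J\le(1+2\alpha^2)\int\psi^2d\bar m+Cv.\tag{11}$$

Let $\Phi(t)=(1+t)t^{2q-1}$. Multiplying (6) by $qw^{2q-1}\phi^2$ and integrating by parts gives
$$\int|\nabla\psi|^2dm+\beta\int\psi^2d\bar m\le J+q\lambda\int V_w\Phi(w)\phi^2dm.\tag{12}$$

To estimate the last term, put $\Psi(t)=\min\{1,(t/\varepsilon-1)_+\}\sqrt{\Phi(t)}$. This function vanishes on $[0,\varepsilon]$ and satisfies
$$0\le\Phi-\Psi^2\le4\varepsilon,\qquad\Psi(t)+t|\Psi'(t)|\le C_q\,\varepsilon^{-1/2}t^q.$$
Since $V_w=V$ wherever $\Psi(w)\ne0$,
$$V_w\Phi(w)\le V\Psi(w)^2+4\varepsilon Q.$$
Apply (5) to $\Psi(w)\phi$, and use $qw^{q-1}\phi|\nabla w|\le|\nabla\psi|+w^q|\nabla\phi|$. This gives
$$\int V\Psi(w)^2\phi^2dm\le C_q\,\varepsilon\Big(\int|\nabla\psi|^2dm+J+\int\psi^2d\bar m\Big).$$
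By (9) and $Q\le1+Q^p$, we have $\int Q\phi^2dm\le Cv/\omega(3R)$.

Insert these bounds and (11) into (12). Since $\lambda\varepsilon/\omega(3R)\to0$ and $\beta\to\infty$, the terms containing $\psi$ can be absorbed on the left. Thus
$$\int\big(|\bar\nabla\psi|^2+\psi^2\big)\,d\bar m\le Cv.$$
On $\bar B_L$ we have $w^q=e^{\alpha\rho}\psi$. This proves (10), with the gradient bound coming from $q=1$.

### Step 4. The set where u is large

Fix $L\ge1$; constants in this step may depend on $L$. We claim:

> There are $\bar g$-balls, whose radii have sum $o(1)$, such that $u\le C\lambda^2$ on the part of $\bar B_L$ outside them.

By the assumption on $p$, we can choose $s\in(1,p)$ and $a\in(0,2)$ with $as>N-1$. For large $i$ we then have $\bar N_i-as\le1$.

Put $f=\lambda Qu^{1-2/\lambda}1_{\bar B_{3L}}$. By (6), $-\bar\Delta u\le f$ on $\bar B_{3L}$. By (9),
$$\int_{\bar B_{3L}}(Qu^{-2/\lambda})^p\,d\bar m\le\int_{\bar B_{3L}}Q^p\,dm\le Cv.$$
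Hölder's inequality and (10) now give $\int f^s\,d\bar m\le C\lambda^sv$.

Let $E$ be the set of $y\in\bar B_L$ such that, for some $r\le4L$,
$$\int_{\bar B_r(y)}f\,d\bar m>\lambda^2r^{-a}\,\bar m(\bar B_r(y)).$$
For such a ball, Jensen's inequality and (F1) give
$$\int_{\bar B_r(y)}f^s\,d\bar m\ge c\lambda^{2s}r^{\bar N_i-as}v\ge c'\lambda^{2s}rv.$$
By the Vitali covering lemma, $E$ is covered by balls whose radii have sum at most $C\lambda^{-s}=o(1)$.

Now let $y\in\bar B_L\setminus E$ and $t\le1$. Since $f$ vanishes outside $\bar B_{4L}(y)$, (F1) gives, for every $r\ge\sqrt t$,
$$\int_{\bar B_r(y)}f\,d\bar m\le C\lambda^2t^{-a/2}\,(r/\sqrt t)^{N+1}\,\bar m(\bar B_{\sqrt t}(y)).$$
Summing (F2) over dyadic annuli gives $\bar P_tf(y)\le C\lambda^2t^{-a/2}$.

By Lemma 2, take a cutoff $\chi$ equal to $1$ on $\bar B_{2L}$ and supported in $\bar B_{3L}$. Then
$$-\bar\Delta(\chi u)\le f+C\big(u+|\bar\nabla u|\big)1_{\bar B_{3L}\setminus\bar B_{2L}}.$$
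By (F1) and (F2), the heat kernel at $(y,y')$ is at most $C/v$ when $t=1$, and also when $t\le1$ and $\bar d(y,y')\ge1$. Using (10) and $a<2$, we obtain
$$u(y)=\bar P_1(\chi u)(y)-\int_0^1\bar P_t\bar\Delta(\chi u)(y)\,dt\le C+C\lambda^2\int_0^1t^{-a/2}dt\le C\lambda^2.$$
This proves the claim.

### Step 5. The two sequences have the same limits

Let $\sigma$ be a piecewise smooth curve in $\bar B_L$ from $y$ to $y'$. The 1-Lipschitz function $\bar d(y,\cdot)$ maps $\sigma$ onto a set containing $[0,\bar d(y,y')]$. It maps the balls of Step 4 into a set of measure $o(1)$. So the part of $\sigma$ outside these balls has $\bar g$-length at least $\bar d(y,y')-o(1)$. On that part, $g\ge(C\lambda^2)^{-2/\lambda}\bar g=(1-o(1))\bar g$. Hence, uniformly in $\sigma$,
$$\mathrm{Length}_g(\sigma)\ge\bar d(y,y')-o(1).\tag{13}$$

This holds for every fixed $L$. Apply it to curves starting at $x$ and stopped when they first leave $\bar B_{L+1}$. It shows that $B_L(x)\subset\bar B_{L+1}$. Then apply it to minimizing $g$-geodesics. Since $d\le\bar d$ and $d(o,x)<2$,
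$$\sup_{y,y'\in B_L(o)}|d(y,y')-\bar d(y,y')|\to0\quad\text{for every }L.\tag{14}$$

For the measures, $1-u^{-2/\lambda}\le2u/\lambda$ and (10) give
$$0\le(\bar m-m)(B_L(o))\le C_L\,v/\lambda.\tag{15}$$
Moreover,
$$1\le m(B_2(o))\le\bar m(\bar B_5)\le Cv,\qquad v\le Cv(o)\le C\big(2+o(1)v\big).$$
So $v$ and $v(o)$ stay between two positive constants. By (14) and (15), $(M_i,o_i)$ and $(\bar M_i,o_i)$ have the same subsequential pmGH limits.

### Step 6. The limit is RCD(K,N)

If $K\le0$, this follows from (8) and (F4).

Let $K>0$. By (7), $\mathrm{Ric}_{\bar N_i}\ge K-\bar W$ on $\bar B_R$, where $\bar W=|K-K_iu^{-2/\lambda}|+\beta/\lambda$. We have both $\bar W\le C$ and $\bar W\le o(1)u$. For fixed $L$ and $t_0\in(0,1)$, (F1), (F2), the symmetry of the heat kernel and (10) give
$$\sup_{\bar M}\int_0^1\bar P_t(\bar W1_{\bar B_L})\,dt\le Ct_0+\frac{C_{L,t_0}}v\int_{\bar B_L}\bar W\,d\bar m=Ct_0+o(1).$$
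So $\bar W$ satisfies (Ka).

By Lemma 3, a further time change, with factor tending uniformly to $1$, gives $\mathrm{Ric}_{N+o(1)}\ge K-o(1)$ on balls whose radii tend to infinity. By Myers' theorem, these balls are the whole manifold for large $i$. Now (F4) applies, and Theorem A follows. ∎

### A by-product

Call a ball $B=B_r(y)$ **good** if, for all smooth $\phi$,
$$m(B_{2r}(y))\le C_0\,m(B),\qquad\big\langle|\phi-\langle\phi\rangle_B|\big\rangle_B\le C_0\,r\,\big\langle|\nabla\phi|^{3/2}\big\rangle_{B_{4r}(y)}^{2/3}.$$

**Lemma 4.** *There is $C_0=C_0(N)$ such that, for any sequence as in Theorem A with $K=0$ and $W_i=0$, the ball $B_1(o_i)$ is good for all large $i$.*

*Proof.* For large $i$, $\bar M$ has $\mathrm{Ric}_{N+1}\ge-1$. By (14), (15) and (F1),
$$m(B_4(o))\le\bar m(\bar B_5(o))\le C(N)\,v(o)\le2C(N).$$
Since $m(B_1(o))=1$, this gives doubling. As $B_1(o)\subset\bar B_2(o)$, (F3) gives
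$$\int_{B_1(o)}|\phi-\langle\phi\rangle_{B_1(o)}|\,dm\le C(N)\int_{\bar B_4(o)}|\nabla\phi|\,u^{1/\lambda}\,dm.$$
Now apply Hölder's inequality, noting that by (10)
$$\int_{\bar B_4(o)}u^{3/\lambda}\,dm\le\int_{\bar B_4(o)}(1+u/\lambda)\,d\bar m\le C(N)+o(1).\qquad∎$$

Enlarging $C_0(N)$ if necessary, all sufficiently small balls centred in a given compact subset of a weighted manifold of dimension at most $N$ are good, since they are almost Euclidean.

## 4. Morrey bounds

For continuous $V\ge0$, put $\mu_V(y,r)=r^2\langle V^p\rangle_{B_r(y)}^{1/p}$. We need a local Fefferman–Phong inequality. Inequalities of this kind are known [F, PWh]; we prove the form we use.

**Lemma 5.** *Suppose every ball $B_r(y)$ with $y\in B_{L+100\varrho}(o)$ and $r\le100\varrho$ is good and satisfies $\mu_V(y,r)\le\mu$. Then, with $C=C(N,p)$,*
$$\int V\phi^2dm\le C\mu\int\big(|\nabla\phi|^2+\varrho^{-2}\phi^2\big)dm\quad\text{for }\phi\in C_c^\infty(B_L(o)),$$
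$$\int_{B_L(o)}V^p\,dm\le C^{1+L/\varrho}\,(\mu\varrho^{-2})^p\,m(B_\varrho(o)).$$

*Proof.* Rescale so that $\varrho=1$. For $0<t\le L+1$, take a maximal 1-separated subset of $B_t(o)$. The balls of radius $2$ about its points cover $B_{t+1}(o)$, and those of radius $1/2$ are disjoint. Hence $m(B_{t+1}(o))\le C_0^2\,m(B_{t+1/2}(o))$. Iterating this, and covering $B_L(o)$ by the unit balls of such a net, gives the second inequality.

The balls of radius $5$ about the net points have bounded overlap. So for the first inequality it suffices to show, for $x\in B_L(o)$,
$$\int_{B_1(x)}V\phi^2dm\le C\mu\int_{B_5(x)}(|\nabla\phi|^2+\phi^2)\,dm.\tag{16}$$

Put $G=|\nabla\phi|1_{B_5(x)}$ and $r_k=2^{-k}$. For $y\in B_1(x)$ let
$$a_k(y)=\langle G^{3/2}\rangle_{B_{4r_k}(y)}^{2/3},\qquad T(y)=\sum_{k\ge0}r_ka_k(y).$$
Telescoping the Poincaré inequality gives $|\phi(y)|\le|\langle\phi\rangle_{B_1(y)}|+CT(y)$. By doubling, the first term contributes at most $C\mu\int_{B_2(x)}\phi^2dm$ to (16).

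We estimate $T$ by duality. Let $f\ge0$ be an $L^2$ function supported in $B_1(x)$, and let $\sigma=2p/(2p-1)<2$. Define $\mathcal M_\sigma f(y)$ as the supremum of $\langle f^\sigma\rangle_B^{1/\sigma}$ over balls $B\ni y$ with centre in $B_1(x)$ and radius at most $8$. By doubling, $\mathcal M_\sigma$ and $\mathcal M_{3/2}$ are bounded on $L^2$.

For $t>0$ let $\rho_t(y)=\max\{r_k:a_k(y)>t\}$, with $\max\emptyset=0$. Then $T\le2\int_0^\infty\rho_t\,dt$. From the balls $B_{4\rho_t(y)}(y)$, select a maximal disjoint family $B^j=B_{4\rho_j}(y_j)$ in order of decreasing radius. Every $y$ with $\rho_t(y)>0$ lies in some $B_{8\rho_j}(y_j)$ with $\rho_j\ge\rho_t(y)$. Also $B^j\subset\{\mathcal M_{3/2}G>t\}$. Hölder's inequality and the bound on $\mu_V$ give
$$\begin{aligned}\int\rho_tV^{1/2}f\,dm&\le\sum_j\rho_j\int_{B_{8\rho_j}(y_j)}V^{1/2}f\,dm\\&\le C\sqrt\mu\sum_jm(B^j)\inf_{B^j}\mathcal M_\sigma f\le C\sqrt\mu\int_{\{\mathcal M_{3/2}G>t\}}\mathcal M_\sigma f\,dm.\end{aligned}$$
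Integrating in $t$,
$$\int TV^{1/2}f\,dm\le C\sqrt\mu\int\mathcal M_{3/2}G\cdot\mathcal M_\sigma f\,dm\le C\sqrt\mu\,\|G\|_2\|f\|_2.$$
Hence $\int_{B_1(x)}VT^2dm\le C\mu\|G\|_2^2$, which proves (16). ∎

Theorem B does not assume that balls are good. We derive this by a blow-up argument.

**Proposition 6.** *There is $\varepsilon_0=\varepsilon_0(N,p)\in(0,1)$ with the following property. If $\mathrm{Ric}_N\ge-V$ and $\mu_V(y,r)\le\varepsilon_0$ for all $y\in B_1(o)$ and $r\le1$, then $B_r(o)$ is good for every $r\le\varepsilon_0$.*

*Proof.* Otherwise take counterexamples $(M_i,o_i,V_i)$ with $\varepsilon_0=1/i$. Put
$$\vartheta_i=\inf\Big\{\frac r{1-d(o_i,y)}:\ y\in B_1(o_i),\ B_r(y)\text{ is not good}\Big\}.$$
Then $\vartheta_i\le1/i$. Also $\vartheta_i>0$, because small balls are good. Choose a ball $B_{r_i}(y_i)$ that is not good and satisfies
$$D_i:=\frac{1-d(o_i,y_i)}{r_i}>\frac1{2\vartheta_i}.$$
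In particular $D_i\to\infty$.

Divide distances by $r_i$, multiply $V_i$ by $r_i^2$, and normalize the measure at $y_i$. A ball with centre in $B_{D_i/2}(y_i)$ and radius at most $1/4$ had original ratio at most $1/(2D_i)<\vartheta_i$. So it is good. It also satisfies $\mu_{V_i}\le1/i$, by scale invariance.

By Lemma 5 with $\varrho=1/400$, the rescaled sequence satisfies (S) and (B) with $K=0$ and $\kappa_i=-V_i$. By Lemma 4, the rescaled ball $B_1(y_i)$ is good for large $i$. This is a contradiction. ∎

**Proof of Theorem B.** We have $\mathrm{Ric}_N\ge-(|K|+V_i)$. Choose $r_0\le1$ with $r_0^2|K|\le\varepsilon_0/2$. Fix $R$ and apply Proposition 6 at scale $r_0$, using (3). For large $i$, all balls with centre in $B_{R+1}(o_i)$ and radius at most $\varepsilon_0r_0$ are good. Lemma 5, applied to $V_i$ with $\varrho=\varepsilon_0r_0/100$ and $\mu=o(1)$, gives (2) and (B). ∎

**Proof of the Corollary.** Put $V_i=(K-\kappa_i)_+$. If $m_i(B_r(y))\ge c_Rr^N$ and $p\ge N/2$, then
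$$\mu_{V_i}(y,r)^p\le c_R^{-1}\int_{B_{R+1}(o_i)}V_i^p\,dm_i\to0,$$
and Theorem B applies. This proves case 2.

In case 1 the lower volume bound follows from the Petersen–Wei comparison [PW], in the weighted form of [K, Section 3]. Let $\mathsf v(r)$ be the model volume for the parameters $(\min\{K,0\},N)$. That comparison states that, for $r\le R+1$,
$$\frac d{dr}\log\frac{m_i(B_r(y))}{\mathsf v(r)}\le C\Big(\frac r{m_i(B_r(y))}\int_{B_r(y)}V_i^p\,dm_i\Big)^{\frac1{2p-1}}.$$
So for $y\in B_R(o_i)$, the derivative of $(m_i(B_r(y))/\mathsf v(r))^{1/(2p-1)}$ is at most $o(1)\,r^{-(N-1)/(2p-1)}$. This is integrable at $0$. Integrating up to $R+1$ and using $m_i(B_{R+1}(y))\ge1$ gives the lower volume bound for large $i$. ∎

## 5. Examples

### Proof of Theorem C

We shorten a line. This idea comes from the scalar curvature examples of Lee–Naber–Neumayer [LNN] and Kazaras–Xu [KX].

On $\mathbb R^{n-1}\times\mathbb R$, with base point $0$, consider
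$$g_i=dr^2+a(r)^2g_{S^{n-2}}+b(r)^2dz^2.$$
We will have $r/2\le a\le r$, with $a=r$ near $0$. The function $b$ will be nondecreasing, equal to $1/2$ near $0$, and equal to $1$ for $r\ge r_i$, where $r_i\to0$. These metrics are smooth and uniformly bi-Lipschitz to the Euclidean one, so normalizing the volume changes only constants.

Let $V_i$ be the negative part of the lowest Ricci eigenvalue. Fix a smooth nonincreasing $\Theta$, equal to $1$ on $(-\infty,1]$ and to $1/2$ on $[2,\infty)$.

*The case $n\ge4$.* Take $a=r$ and $b=\Theta(i^{-1}\log(1/r))$. Then
$$V_i\le C\big(|b''|+|b'|/r\big)\le\frac C{ir^2}\,1_{\{e^{-2i}\le r\le e^{-i}\}}.$$
Hardy's inequality in $\mathbb R^{n-1}$ gives (2). Moreover $\int_{\mathbb R^{n-1}}V_i^p\le Ci^{1-p}\to0$.

*The case $n=3$.* Use a variable $t\in\mathbb R$. Let $b=\Theta(i^{-1}\log(-t))$ for $t<0$ and $b=1$ for $t\ge0$. Set
$$a=\exp\int_0^t\frac{ds}{2b(s)},\qquad r=\int_{-\infty}^ta(s)\,ds.$$
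With primes denoting $d/dr$, we get $a'=1/(2b)$, and the properties listed above follow. The Ricci eigenvalues, with $\theta$ the angular variable, are
$$\mathrm{Ric}_\theta=-\frac{(a'b)'}{ab}=0,\qquad\mathrm{Ric}_z=-\frac{(ab')'}{ab}=-\frac{b_{tt}}{a^2b},\qquad\mathrm{Ric}_r=\mathrm{Ric}_z+\frac{2a'b'}{ab}\ge\mathrm{Ric}_z.$$
Since $d\mathrm{vol}=a^2b\,dt\,d\theta\,dz$,
$$V_i\,d\mathrm{vol}\le\frac C{it^2}1_{\{t\le-1\}}\,dt\,d\theta\,dz,\qquad|\nabla\phi|^2d\mathrm{vol}\ge\tfrac12\phi_t^2\,dt\,d\theta\,dz.$$
The one-dimensional Hardy inequality gives
$$\int_{-\infty}^{-1}\frac{\phi^2}{t^2}\,dt\le C\int_{-\infty}^0\phi_t^2\,dt+C\int_{-1}^0\phi^2dt.$$
As $a$ is comparable to $1$ for $t\in[-1,0]$, (2) follows.

*The integral bounds.* In both cases, the integral of $V_i^p$ over a slab $\{z_0\le z\le z_0+\ell\}$ is at most $o(1)\ell$. This gives (1). Since $2p=n-1$, it also gives $\mu_{V_i}(y,s)^p\le o(1)\,s^{n-1}s^{-n}s=o(1)$ for all balls. This is (3).

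*The limit.* Off the axis, $g_i$ converges locally uniformly to $g_0=dr^2+a_0^2g_{S^{n-2}}+dz^2$. Here $a_0=r$ for $n\ge4$ and $a_0=r/2$ for $n=3$. The volume measures converge to $\mathrm{vol}_{g_0}$, which gives the axis measure zero.

Let $d_0$ be the distance of $g_0$, and put
$$d_1(x,y)=\min_{z,z'}\Big\{d_0(x,(0,z))+\tfrac12|z-z'|+d_0((0,z'),y)\Big\}.$$
Then $d_{g_i}\to d_\infty:=\min\{d_0,d_1\}$ locally uniformly. For the upper bound, use curves off the axis together with a segment of the axis. For the lower bound, cut a curve at its first and last visits to $\{r\le r_i\}$. Then use that $g_i\ge g_0$ outside this tube and $g_i\ge dz^2/4$ everywhere.

The inequality $\sqrt{r^2+s^2}\ge\frac12|s|+\frac{\sqrt3}2r$ gives
$$d_1(x,y)\ge\tfrac12|z_x-z_y|+\tfrac{\sqrt3}2(r_x+r_y),\tag{17}$$
with equality when $|z_x-z_y|\ge r_x+r_y$.

Let $x$ and $y$ lie in small neighbourhoods of $(0,-1)$ and $(0,1)$. Then $d_\infty(x,y)=d_1(x,y)$ is close to $1$. Let $q$ be a midpoint. Since the coordinate $z$ is 2-Lipschitz for $d_\infty$, $z_q$ is close to $0$. So $d_0(x,q)$ and $d_0(q,y)$ exceed $3/4$, and $d_\infty=d_1$ on both pairs. By (17),
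$$d_\infty(x,y)=d_1(x,q)+d_1(q,y)\ge d_\infty(x,y)+\sqrt3\,r_q.$$
Hence $r_q=0$.

All midpoints between two sets of positive measure therefore lie in a null set. This contradicts every CD(K′,N′) condition, since these require an absolutely continuous Wasserstein midpoint. ∎

### The new hypotheses are strictly weaker

**Unbounded Kato constants.** Let $n\ge3$, $\epsilon\to0$ and $T=\epsilon^{-5/4}$. Let $\chi\ge0$ be smooth, supported in $(-4,-1)$ and equal to $1$ on $[-3,-2]$. On $\mathbb R^n$ take
$$g=dr^2+r^2\big(1+\epsilon\chi(T^{-1}\log r)\big)^2g_{S^{n-1}}.$$
Then $|\mathrm{Ric}|\le C\epsilon r^{-2}1_{\{e^{-4T}\le r\le e^{-T}\}}$, so $\int\mathrm{Ric}_-^{n/2}\le C\epsilon^{n/2}T\to0$. Case 2 of the Corollary applies.

On the other hand, $\mathrm{Ric}_-\ge c\epsilon r^{-2}$ for $e^{-3T}\le r\le e^{-2T}$. Aronson's Gaussian lower bound for uniformly elliptic operators shows that the heat kernel based at $0$, integrated over $t\in[0,1]$, is at least $cr^{2-n}$ for $r\le1$. So the Kato constant is at least $c\epsilon T\to\infty$. Every $L^p$ norm of $\mathrm{Ric}_-$ with $p>n/2$ also tends to infinity. The hypotheses of [K, CMT1, CMT2, BRRT] therefore fail for this sequence.

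**Nonvanishing curvature excess.** On $\mathbb R^2$ take $dx^2+f_i^2dy^2$ with $f_i=1+i^{-2}\sin(ix)$, $i\ge2$. The curvature $\kappa_i=\sin(ix)/f_i$ is uniformly bounded, and
$$\int\kappa_i\phi^2\,d\mathrm{vol}=2\int f_i'\,\phi\,\phi_x\,dx\,dy,\qquad|f_i'|\le1/i.$$
So Theorem A applies with $K=0$, although $(\kappa_i)_-$ does not tend to zero even in $L^1_{\rm loc}$.
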